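\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,dsfont}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathsf{T}}
\def\Tr{\mathrm{Tr}}
\def\one{\mathds{1}}
\def\N{\mathcal{N}}
\def\defeq{\triangleq}
\def\wt{\widetilde}
\def\EMSE{\overline{\mathrm{EMSE}}}
\def\MSD{\overline{\mathrm{MSD}}}

\begin{document}
\title{Sharp Step-Size Limits for Distributed Estimation Over LMS Adaptive Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines how small the step-size must be for diffusion least-mean-squares (LMS) to reach the excess-mean-square-error (EMSE) of an optimally weighted centralized solution. Zhao and Sayed showed that the Hastings combination rule reaches this level, and thereby outperforms block LMS, as the step-size vanishes. We show that fixed combination weights can guarantee this over $N$-node networks only for step-sizes up to order $N^{-2}$. We then construct periodic weights that guarantee it up to order $1/[N(\log^2N+\sqrt{\Delta})]$ on every connected network of maximum degree $\Delta$, with no change to the recursion or to the links. This order is optimal for all $N$ and $\Delta$: beyond it, there is a network on which no sequence of left-stochastic matrices stays within a constant factor of the centralized level. The limit is therefore $1/(N\log^2N)$ for bounded degrees and $N^{-3/2}$ for unrestricted topologies. The construction also covers non-uniform regression covariances.
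\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} network of LMS filters can match a fusion center, provided that it adapts slowly enough. How slowly? Does the answer deteriorate as nodes are added? Can better combination weights allow faster adaptation, and where does such improvement stop? These questions matter because the step-size sets the convergence rate. We answer them up to constant factors, in the worst case over networks of a given size and maximum degree.

The starting point is the main result of Zhao and Sayed \cite{Zhao12}. They minimized the first-order term of the EMSE of diffusion LMS over left-stochastic matrices, and showed that the minimum, attained by the Hastings rule, lies below the EMSE of block LMS. Chen and Sayed \cite{Chen15} extended the first-order analysis to general costs. In both works the network is fixed while the step-size $\mu$ tends to zero. Later analyses quantify the remainder for a fixed symmetric matrix, through its spectral gap \cite{Versini26} or its full spectrum \cite{Vogels23,Takezawa26,Li26}. Closely related quantities govern noisy consensus \cite{Xiao07,Jadbabaie19}. On a line of $N$ nodes, even the exact spectral expressions require $\mu N^2\ll1$.

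Time-varying weights have also been studied. The effective number of neighbors of Vogels, Hendrikx, and Jaggi \cite{Vogels23} is defined for them as well, and is the closest precedent for the index that we optimize. Exact averaging in finite time is possible on every connected graph \cite{Hendrickx15,Olesker21}, and such sequences have been used for learning \cite{Takezawa23,Fainman25}. On a line, however, exact averaging takes at least $N-1$ iterations, and the guarantee that follows from this property alone again requires $\mu N^2\ll1$. Other works change the algorithm by adding momentum and accelerated gossip \cite{Kluger26,Sun26}. Here, as in \cite{Zhao12}, the recursion is given and only its weights are designed.

We will show that averaging over many spatial scales, each at its own frequency, replaces $N^2$ by $N(\log^2N+\sqrt\Delta)$, and that neither term can be improved by any choice of weights. To our knowledge, both the construction and the converse are new. The main text states and compares the results, and the longer proofs appear in the appendices.

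\emph{Notation}: Regressors are row vectors and all other vectors are columns. Boldface marks the random data and iterates. We write $(\cdot)^\T$ and $(\cdot)^*$ for the transpose and conjugate transpose, $\one$ for the all-one vector, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm. Logarithms are natural. The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on the parameters $\{R_u,\vartheta,\kappa\}$ below. Constants $C_K$ and $c_K>0$ may also depend on $K$. None depends on the network or on $\mu$.

\subsection{Data Model}
Consider a connected undirected network of $N\ge2$ nodes, and let $\N_k$ be the neighborhood of node $k$, including $k$. At time $i$, node $k$ observes
\begin{equation}
\bm d_k(i)=\bm u_{k,i}w^o+\bm v_k(i)
\end{equation}
where $w^o$ is an unknown $M\times1$ vector.

\begin{assumption}[Data]\label{asm:data}
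The variables $\{\bm u_{k,i},\bm v_k(i)\}$ are mutually independent. The regressors satisfy $\E\bm u_{k,i}^*\bm u_{k,i}=R_u>0$ and $\E\|\bm u_{k,i}\|^4\le\vartheta$. The noise has zero mean and variance $\sigma_{v,k}^2>0$, with $\sigma_{v,k}^2\le\kappa\sigma_{v,l}^2$ for all $k,l$.
\end{assumption}

Let $\lambda_1\ge\dots\ge\lambda_M$ be the eigenvalues of $R_u$, and let $R_v\defeq\mathrm{diag}\{\sigma_{v,k}^2\}$.

\begin{assumption}[Stability]\label{asm:step}
The step-size satisfies $0<\mu\le\min\{1/(4\lambda_1),\lambda_M/(2M\vartheta)\}$.
\end{assumption}

Both assumptions are in force throughout. Note that the second does not involve the network.

\section{Centralized and Diffusion Strategies}
The centralized benchmark is block LMS:
\begin{equation}\label{eq:block}
\bm w_i=\bm w_{i-1}+\frac{\mu}{N}\sum_{k=1}^N\bm u_{k,i}^*[\bm d_k(i)-\bm u_{k,i}\bm w_{i-1}]
\end{equation}
The distributed strategy is Adapt-then-Combine (ATC) diffusion, with deterministic initial conditions:
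\begin{equation}\label{eq:atc}
\left\{\begin{aligned}
\bm\psi_{k,i}&=\bm w_{k,i-1}+\mu\bm u_{k,i}^*[\bm d_k(i)-\bm u_{k,i}\bm w_{k,i-1}]\\
\bm w_{k,i}&=\sum_{l\in\N_k}a_{lk}(i)\bm\psi_{l,i}
\end{aligned}\right.
\end{equation}
A \emph{policy} is a deterministic sequence of nonnegative matrices $A_i=[a_{lk}(i)]$ with $A_i^\T\one=\one$ and $a_{lk}(i)=0$ for $l\notin\N_k$. It is \emph{fixed} if $A_i\equiv A$. With $\wt{\bm w}_{k,i}\defeq w^o-\bm w_{k,i}$, the network EMSE is
\begin{equation}
\EMSE\defeq\limsup_{n\to\infty}\frac1{nN}\sum_{i=1}^n\sum_{k=1}^N\E|\bm u_{k,i}\wt{\bm w}_{k,i-1}|^2
\end{equation}
This average counts every node and every iteration, and it equals the usual steady-state value when that exists. The network mean-square-deviation, $\MSD$, is defined likewise from $\E\|\wt{\bm w}_{k,i}\|^2$.

For a fixed primitive $A$, the optimal Perron vector and first-order EMSE found in \cite{Zhao12} are
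\begin{equation}
y^o\defeq\frac{R_v^{-1}\one}{\Tr(R_v^{-1})},\qquad
\boxed{\zeta^o\defeq\frac{\mu\Tr(R_u)}{2\,\Tr(R_v^{-1})}}
\end{equation}
They are attained by the Hastings rule:
\begin{equation}\label{eq:hastings}
a_{lk}=\frac{\sigma_{v,k}^2}{\max\{|\N_k|\sigma_{v,k}^2,|\N_l|\sigma_{v,l}^2\}}\quad(l\in\N_k\setminus\{k\}),\qquad a_{kk}=1-\sum_{l\ne k}a_{lk}
\end{equation}
Our goal is to find the step-sizes for which the actual EMSE can be brought close to $\zeta^o$.

\section{Performance Analysis for Finite Step-Sizes}
\subsection{EMSE for ATC Diffusion LMS}
Assign to node $k$ the \emph{mass} $m_k\defeq Ny_k^o$. The masses and their ratios lie in $[1/\kappa,\kappa]$. For $0<\eta<1$, let
\begin{equation}\label{eq:J}
\Phi_{i,t}\defeq(A_iA_{i+1}\cdots A_{i+t-1})^\T,\quad
\omega(t)\defeq\eta(1-\eta)^{t-1},\quad
J_i(\eta)\defeq\sum_{t\ge1}\omega(t)\sum_{k,l}\frac{[\Phi_{i,t}]_{kl}^2}{m_l}
\end{equation}
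The index $J_i$ measures the cost of the noise that enters at time $i$. By the Cauchy--Schwarz inequality, the inner sum is at least one, with equality for $\Phi_{i,t}=\one y^{o\T}$. It is also within a factor $\kappa$ of $\|\Phi_{i,t}\|_F^2\in[1,N]$. Put $\eta_r\defeq1-(1-\mu\lambda_r)^2\in[\mu\lambda_r,2\mu\lambda_r]$ and
\begin{equation}
\bar J\defeq\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\sum_{r=1}^M\frac{\lambda_r}{\Tr(R_u)}J_i(\eta_r)
\end{equation}
Appendix \ref{app:emse} shows that every policy satisfies
\begin{equation}\label{eq:sandwich}
\boxed{\zeta^o\le\bar J\zeta^o\le\EMSE\le(1+C\mu)\bar J\zeta^o}
\end{equation}
Time-varying weights therefore cannot lower the level $\zeta^o$.

\subsection{EMSE for Block LMS}
Recursion \eqref{eq:block} is the case $A_i=\one\one^\T/N$ of \eqref{eq:atc} on a complete graph. Hence
\begin{equation}\label{eq:blk}
\boxed{\gamma\zeta^o\le\mathrm{EMSE}_{\rm blk}\le(1+C\mu)\gamma\zeta^o},\qquad
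\gamma\defeq\frac{\Tr(R_v)\Tr(R_v^{-1})}{N^2}\in[1,\kappa]
\end{equation}
The noise-weighted centralized solution, $A_i=y^o\one^\T$, has $\bar J=1$.

\subsection{EMSE for Fixed Combination Weights}
\begin{theorem}[Fixed weights]\label{thm:fixed}
On every connected network, the Hastings rule satisfies
\begin{equation}\label{eq:hbound}
\boxed{\EMSE\le(1+C\mu N^2)\,\zeta^o}
\end{equation}
Conversely, if a fixed left-stochastic matrix on the $N$-node line gives $\EMSE\le K\zeta^o$, then $\mu N^2\le C_K$.
\end{theorem}

The converse assumes nothing about the Perron vector and is proved in Appendix \ref{app:lower}. Bound \eqref{eq:hbound} combines known arguments \cite{Jadbabaie19,Nonaka10}, as follows. The chain $A^\T$ is reversible with respect to $y^o\ge\one/(\kappa N)$. If $\theta_2,\dots,\theta_N$ are its non-unit eigenvalues, then $\sum_ky_k^o(\sum_l[\Phi_{i,t}]_{kl}^2/y_l^o-1)=\sum_{r\ge2}\theta_r^{2t}$, and every term on the left is nonnegative. Thus
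\[
J_i(\eta)\le1+\frac{\kappa\eta}{2}\sum_{r\ge2}\Big(\frac1{1-\theta_r}+\frac1{1+\theta_r}\Big)
\]
Since $a_{kk}\ge1/N$, we have $1+\theta_r\ge2/N$. The sum of the $1/(1-\theta_r)$ is the mean hitting time of a $y^o$-distributed target, so it is at most the largest effective resistance for the conductances $y_k^oa_{lk}$ \cite{Levin17}. An edge has resistance at most $\kappa N\max\{|\N_k|,|\N_l|\}$, and the sizes $|\N_k|$ add up to at most $3N$ along a shortest path. All effective resistances are therefore at most $6\kappa N^2$, and \eqref{eq:sandwich} gives \eqref{eq:hbound}.

\section{Performance Limits for Time-Varying Weights}
The main results are expressed through
\begin{equation}
\boxed{\tau\defeq N\big(\log^2N+\sqrt\Delta\big)}
\end{equation}

\subsection{A Multiscale Combination Policy}
\begin{theorem}[Achievability]\label{thm:upper}
Suppose that the network has a spanning tree of maximum degree at most $\Delta<N$, and let $0<\epsilon\le1/2$. There is a periodic policy, depending only on the tree, on $y^o$, and on $\epsilon$, such that for all $\mu$ in Assumption \ref{asm:step},
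\begin{equation}
\boxed{\zeta^o\le\EMSE\le\Big[1+C\Big(\epsilon+\frac{\mu\tau}{\epsilon}\Big)\Big]\zeta^o}
\end{equation}
In particular, if $\mu\tau\le1/4$, the choice $\epsilon=\sqrt{\mu\tau}$ gives $\EMSE\le(1+C\sqrt{\mu\tau})\zeta^o$.
\end{theorem}

The policy is built in Appendix \ref{app:build} and analyzed in Appendix \ref{app:upper}. The idea is as follows. Weights equal to zero or one let neighbors exchange estimates, which can then travel at constant speed. In about $2^j+\sqrt{\Delta2^j}$ iterations, the network averages exactly within each of $O(N/2^j)$ blocks. If this task receives a share $f_j$ of the time, it adds about $\eta N(1+\sqrt{\Delta/2^j})/f_j$ to the index, and optimizing the shares gives $\eta\tau$. The difficulty is that a long task must let shorter ones interrupt it without spoiling its result. It must also avoid relying heavily on a hub, whose own adaptation noise would be amplified.

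Strictly positive weights on all links, as required in \cite{Zhao12}, can be arranged. For given $\mu$, mix every $A_i$ with a small multiple of \eqref{eq:hastings}, and note that \eqref{eq:J} is continuous in the weights.

\subsection{A Matching Limit for All Policies}
\begin{theorem}[Converse]\label{thm:lower}
For all $2\le\Delta<N$, there is an $N$-node tree of maximum degree at most $\Delta$ on which every policy, for every noise profile in Assumption \ref{asm:data} and every $K\ge1$, satisfies
\begin{equation}
\boxed{\EMSE\le K\zeta^o\quad\Longrightarrow\quad\mu\tau\le C_K}
\end{equation}
On the line, the same hypothesis implies $\mu N\log^2N\le C_K$.
\end{theorem}

The policy need not be periodic or preserve any common vector. The proof in Appendix \ref{app:lower} views the weights as transition probabilities. On a line, mixing at a given scale forces pairs of walks to reverse their order and then reverse it again, and all scales share one budget for such reversals. This explains the second logarithm.

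\subsection{Non-Uniform Data Covariance}
Suppose, in this subsection only, that node $k$ has covariance $R_{u,k}$, with $\lambda_MI\le R_{u,k}\le\lambda_1I$. Constants now depend on $\{M,\lambda_1,\lambda_M\}$ in place of $R_u$. The first-order level of \cite{Chen15} remains achievable over the same range.

\begin{theorem}[Non-uniform covariances]\label{thm:hetero}
Let $y$ be a probability vector with $y_k\le\kappa y_l$ for all $k,l$. Build the policy of Theorem \ref{thm:upper} with $y$ in place of $y^o$. If $\mu\tau\le\epsilon^2$, then
\begin{equation}\label{eq:hetero}
\boxed{\MSD\le(1+C\epsilon)\frac\mu2\Tr\Big[\Big(\sum_ky_kR_{u,k}\Big)^{-1}\sum_ky_k^2\sigma_{v,k}^2R_{u,k}\Big]}
\end{equation}
\end{theorem}
The proof is in Appendix \ref{app:hetero}.

\section{Performance Comparison}
\subsection{Common Convergence Rate}
Return to uniform covariances. From a common initial error $\wt w_0$, block LMS and every node under every policy have the same mean error, $(I-\mu R_u)^i\wt w_0$. The strategies are thus compared at equal rates, and a wider range of step-sizes means proportionally faster adaptation.

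\subsection{Comparing Network EMSE}
Suppose that the noise profile is non-uniform, with $\gamma\ge1+\delta$ for some $0<\delta\le1$. Take $\epsilon$ to be a small constant multiple of $\delta$. Theorem \ref{thm:upper} and \eqref{eq:blk} give
\begin{equation}
\boxed{\mu\le\frac{\delta^2}{C\tau}\quad\Longrightarrow\quad\EMSE<\mathrm{EMSE}_{\rm blk}}
\end{equation}
Since $\mathrm{EMSE}_{\rm blk}\le C\zeta^o$, no policy outperforms block LMS on the trees of Theorem \ref{thm:lower} once $\mu>C/\tau$. No fixed matrix does so on the line once $\mu>C/N^2$. Table \ref{tab} collects these orders.

\begin{table}[h]
\caption{Order of the Largest Step-Size That Serves All Networks in a Class}
\label{tab}\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
\bfseries Connected networks&\bfseries Best fixed weights&\bfseries Best time-varying weights\\\hline
Bounded degree&$N^{-2}$&$1/(N\log^2N)$\\\hline
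Degree at most $\Delta$&$N^{-2}$&$1/[N(\log^2N+\sqrt\Delta)]$\\\hline
Unrestricted&$N^{-2}$&$N^{-3/2}$\\\hline
\end{tabular}
\end{table}

\noindent\emph{Remark}: On any network of maximum degree $\Delta$, the term $t=1$ of \eqref{eq:J} gives $J_i\ge\eta N/(\kappa(\Delta+1))$. On \emph{each} bounded-degree network, the range in Theorem \ref{thm:upper} is therefore within a factor $O(\log^2N)$ of the best possible.

\section{Conclusion}
The condition of a sufficiently small step-size in \cite{Zhao12} can be replaced by $\mu N(\log^2N+\sqrt\Delta)\ll1$ when the weights vary periodically. No weaker condition on $\mu$, $N$, and $\Delta$ suffices. The converse concerns recursion \eqref{eq:atc} with data-independent weights, and does not cover algorithms with additional state. The constants are not optimized, and the schedule, unlike the Hastings rule, is computed offline from global information. Its distributed design and the exact limit for each individual topology remain open.

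\appendices
\section{EMSE Expression for General Policies}\label{app:emse}
Let $\bm s_{l,i}\defeq\bm u_{l,i}^*\bm v_l(i)+(\bm u_{l,i}^*\bm u_{l,i}-R_u)\wt{\bm w}_{l,i-1}$. Given the past, these vectors have zero mean and are independent across nodes. They are therefore uncorrelated over space and time. Their covariances satisfy
\begin{equation}\label{eq:cov}
\sigma_{v,l}^2R_u\le\E\bm s_{l,i}\bm s_{l,i}^*\le\sigma_{v,l}^2R_u+\vartheta\,\E\|\wt{\bm w}_{l,i-1}\|^2I
\end{equation}
Up to a deterministic term that decays geometrically, \eqref{eq:atc} gives
\begin{equation}\label{eq:unroll}
\wt{\bm w}_{k,i}=-\mu\sum_{t=1}^i\sum_l[\Phi_{i-t+1,t}]_{kl}(I-\mu R_u)^{t-1}\bm s_{l,i-t+1}
\end{equation}
Put $e_i\defeq\max_k\E\|\wt{\bm w}_{k,i}\|^2$ and $\sigma^2\defeq\max_k\sigma_{v,k}^2$. Since the rows of $\Phi$ have norm at most one,
\[
e_i\le o(1)+\mu^2\sum_{t=1}^i(1-\eta_M)^{t-1}\big(M\lambda_1\sigma^2+M\vartheta e_{i-t}\big)
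\]
The coefficients of the $e_{i-t}$ add up to at most $1/2$ by Assumption \ref{asm:step}. Thus $e_i$ is bounded and $\limsup e_i\lesssim\mu\sigma^2$. For large $i$, the right side of \eqref{eq:cov} is then at most $(1+C\mu)\sigma_{v,l}^2R_u$.

If the covariance were exactly $\sigma_{v,l}^2R_u$, the identity $\sigma_{v,l}^2/N=1/(m_l\Tr(R_v^{-1}))$ shows that the noise entering at time $i$ would contribute a total of
\[
\frac1{\Tr(R_v^{-1})}\sum_{r=1}^M\frac{\mu\lambda_r}{2-\mu\lambda_r}J_i(\eta_r)
\]
to the network EMSE over all later times. Averaging over entry times instead of observation times changes an $n$-term average by an amount that vanishes as $n\to\infty$, because $\sum_tt\,\omega(t)<\infty$. This proves \eqref{eq:sandwich}.

\section{Construction of the Multiscale Policy}\label{app:build}
We describe the matrices through their action $z\leftarrow A_i^\T z$ on an arbitrary vector of scalar values. Only edges of the spanning tree are used.

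\subsection{Blocks}
We use the standard centroid decomposition. The whole tree is a \emph{piece}. In every piece, choose a \emph{center} whose removal leaves components of at most half its size. These components are its children, and are pieces in turn. Let $2^L<N\le2^{L+1}$.

For $-1\le j\le L$, each piece with more than $2^j$ nodes defines a \emph{level-$j$ block}. It consists of the center and of those children that have at most $2^j$ nodes, which we call its \emph{branches}. The node of a branch adjacent to the center is its \emph{gate}. The following properties hold.
\begin{enumerate}
\item The level-$j$ blocks partition the nodes. They are singletons for $j=-1$, and there is one block for $j=L$.
\item Their number is $n_j\le2N/2^j$, because pieces with sizes in $(2^e,2^{e+1}]$ are disjoint for each $e$.
\item For $j\ge0$, a block is the union of its \emph{core}, the level-$(j-1)$ block with the same center, and its \emph{outer} branches, those with more than $2^{j-1}$ nodes. Each outer branch is itself a level-$(j-1)$ block.
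\item A block has at most $\Delta$ branches and at most $1+\Delta2^j\le D_j^2$ nodes, where $D_j\defeq\lceil2^j+\sqrt{\Delta2^j}\rceil$ for $j\ge0$.
\end{enumerate}

\subsection{Tokens and Moves}
Node $k$ initially holds a \emph{token} with mass $m_k$ and value $z_k$. A \emph{swap layer} exchanges tokens, with their masses and values, along disjoint edges. We index vectors by tokens. This permutes rows and columns and does not affect norms. We need two routing facts.

First, any permutation of the tokens on an $n$-node tree can be realized in at most $3n$ swap layers \cite{Alon94}.

Second, every branch has a \emph{conveyor}: a sequence of swap layers that presents all its tokens at the gate, a new one after every two layers. To see this, list the nodes as $x_1,x_2,\dots$ by decreasing distance from the gate. Let operation $a$ send the token at the gate to $x_a$ by successive swaps. When the operations are performed in order, earlier tokens remain at $x_1,\dots,x_{a-1}$, so each operation starts with a new token. Now perform swap $e$ of operation $a$ in layer $2(a-1)+e$. Swaps that share a node have values of $e$ differing by at most one. They therefore keep their order, and the gate sees the same sequence of tokens.

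A \emph{pooling} with coefficients $\alpha_x\in[0,1]$ is the map
\begin{equation}\label{eq:pool}
z_x\leftarrow(1-\alpha_x)z_x+\alpha_xh(z),\qquad h(z)\defeq\frac1F\sum_x\alpha_xm_xz_x,\quad F\defeq\sum_x\alpha_xm_x
\end{equation}
We call it \emph{admissible} if its support lies in one block, some token (the \emph{pivot}) has $\alpha_x=1$, and each branch contains $O(1)$ support tokens, each within $O(1)$ swap layers of the gate.

An admissible pooling takes $O(1)$ iterations. Exchange the pivot with the token at the center. Bring the other support tokens to their gates in turn, with all branches working in parallel, while the center keeps the running mean with weights $\alpha_xm_x$. The center then holds $h(z)$. Bring the tokens to their gates again to perform \eqref{eq:pool}, and restore all positions. Each step is a convex combination over neighbors.

A \emph{move} performs one swap layer or one admissible pooling in each block of some level. It is padded with identity matrices to a fixed length of $C_0$ iterations. Its matrix $B$ has these properties.
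\begin{itemize}
\item[(M1)] $B$ is row-stochastic and preserves $\sum m_xz_x$. By Jensen's inequality, it does not increase $\sum m_xz_x^2$.
\item[(M2)] An initial portion of a move has spectral norm $O(1)$. Indeed, it is row-stochastic, and each non-pivot row is a row of $I$ or of $B$, so its column sums are at most $2+\kappa$.
\item[(M3)] In a final portion of a move, the column of a pivot is entrywise at most the corresponding $\alpha$. Every other column is at most that of $I+B$.
\end{itemize}

\subsection{Blends}
Let $\mathcal C_1,\dots,\mathcal C_b$ be disjoint nonempty \emph{classes} of tokens in a block, with $n$ tokens and mass $m(\mathcal C)$ in total. Suppose that no branch meets two classes or contains more than $R$ of these tokens, where $R\ge1$ is an integer. Suppose also that the tokens of $\mathcal C_a$ share a value $z^{(a)}$. A \emph{blend} gives all $n$ tokens their mass-weighted mean $\bar z$, as follows.

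List each class branch by branch, treating the center as a separate branch, and deal the list cyclically into $R$ bins. A bin has at most one token from any branch. Order the class by bins. We require that its tokens come first on their conveyors, in this order. In the same order, divide $[0,1]$ into intervals $I_x$ of lengths $m_x/m(\mathcal C_a)$, $x\in\mathcal C_a$.

Put $q_0=0$. Let $q_p$ be the smallest interval endpoint, over all classes, that is at least $\min\{1,q_{p-1}+1/R\}$. Stop when $q_p=1$, which takes at most $R$ steps. Pooling $p$ has coefficients
\begin{equation}
\alpha_{p,x}=\frac{|I_x\cap[q_{p-1},q_p]|}{|I_x\cap[q_{p-1},1]|}\qquad(0/0\defeq0)
\end{equation}
on the classes, and zero elsewhere. A token whose interval ends at $q_p$ is a pivot.

Every interval in the support meets $(q_{p-1},q_{p-1}+1/R)$. Class $a$ therefore contributes at most $\kappa|\mathcal C_a|/R+2$ consecutive tokens. This number is $O(1)$ if $|\mathcal C_a|<R$. Otherwise, the bins have at least $|\mathcal C_a|/(2R)$ tokens each, and the support meets $O(1)$ bins. In both cases, each branch contributes only the next $O(1)$ tokens on its conveyor. Advancing the conveyors between poolings makes all poolings admissible. The blend thus takes $O(R)$ moves, and the pooled masses satisfy
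\begin{equation}\label{eq:F}
F_p\lesssim n/R+b,\qquad\sum_pF_p\lesssim n+bR
\end{equation}

After pooling $p$, token $x\in\mathcal C_a$ has value
\begin{equation}\label{eq:beta}
\bar z+\beta_x(z^{(a)}-\bar z),\qquad\beta_x\defeq|I_x\cap[q_p,1]|/|I_x|
\end{equation}
This follows by induction. With the coefficients $\beta$ from before pooling $p$,
\begin{equation}\label{eq:charge}
\sum_{x\in\mathcal C_a}\alpha_{p,x}m_x\beta_x=(q_p-q_{p-1})\,m(\mathcal C_a)
\end{equation}
Hence $h(z)=\bar z$, and \eqref{eq:pool} multiplies $\beta_x$ by $1-\alpha_{p,x}$, as claimed. At the end all values equal $\bar z$. At every stage, at most one token per class has $0<\beta_x<1$.

\subsection{Merges and Jobs}
Suppose that the tokens carry $c$ colors, and that tokens of the same color in the same level-$(j-1)$ block have equal values. A \emph{level-$j$ merge} averages each color over each level-$j$ block. Blocks work in parallel. Colors are treated one after another, in two passes each.
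\begin{enumerate}
\item The tokens of the active color in an outer branch, if any, form one class. For each $e=0,\dots,j$, split the classes with sizes in $(2^{e-1},2^e]$ into groups of $D_j$, with at most one incomplete group. Blend the groups one after another, using $R=2^e$. These values of $R$ add up to at most $\Delta2^j/D_j+2^{j+1}\lesssim D_j$.
\item Each group now forms one class, and the active tokens of the core, if any, form another. Blend these classes with $R=\min\{n,D_j\}$. Here $n\le D_j^2$ and $b\le n/D_j+j+2$.
\end{enumerate}
Each pass begins by routing the tokens within every branch into the required order, in at most $3\cdot2^j$ layers. It ends by undoing all its swaps. We pad the treatment of each color to exactly $C_1D_j$ moves. In the first pass, $n/R\le b\le D_j$ and $bR\le2n$. Together with the bounds for the second pass, this shows that every blend satisfies
\begin{equation}\label{eq:blendsize}
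n+bR\lesssim(j+1)n,\qquad n/R+b^2R/n\lesssim D_j
\end{equation}

Between two moves of the merge, define the \emph{refined coloring} with $c+2$ colors. Tokens in a running blend receive one new color if $\beta_x=0$, and another if $0<\beta_x<1$. All other tokens keep their colors. Between moves, every token is in its original level-$(j-1)$ block. The active tokens of such a block lie either all in one class of the running blend or all outside it. By \eqref{eq:beta}, we obtain:
\begin{itemize}
\item[(R)] Tokens with the same refined color in the same level-$(j-1)$ block have equal values. If one belongs to a running blend, all do, with the same class and the same $\beta_x$.
\end{itemize}

A \emph{level-$j$ job} receives a coloring and performs the merges of levels $0,\dots,j$ in order. With $c$ colors, it has $cP_j$ \emph{own moves}, where $P_j\defeq C_1(D_0+\dots+D_j)$ and $D_j\le P_j\lesssim D_j$.

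\subsection{The Schedule}
Let $f_j\defeq1/(L+1)+2^{-j/4}$, and let $T_j$ be the least power of two that is at least $16P_j/(\epsilon f_j)$. Then $T_j$ divides $T_{j+1}$. Since $\sum_jf_j<8$,
\begin{equation}\label{eq:shares}
\sum_{j=0}^L\frac{P_j}{T_j}\le\frac\epsilon2,\qquad
\sum_{j=0}^Ln_{j-1}T_j\lesssim\frac N\epsilon\sum_{j=0}^L\big(L+1+\sqrt\Delta\,2^{-j/4}\big)\lesssim\frac\tau\epsilon
\end{equation}
One period of the policy is a \emph{main routine}, of depth zero, whose own moves are $T_L$ identity moves. Put $c_d\defeq2d+1$. The main routine and all jobs obey one rule:
\begin{quote}
After its $p$th own move, a routine of depth $d$ looks for the largest $j\in\{0,\dots,L\}$ such that $c_dT_j$ divides $p$. If there is one, it calls a level-$j$ job, of depth $d+1$, and waits for it to finish.
\end{quote}
The main routine passes the trivial coloring, and a job passes its current refined coloring. A job of depth $d+1$ therefore receives $c_d$ colors. If a job of depth $d$ calls level $j$, then $p\ge c_dT_j>c_{d-1}P_j$, so the caller is in a merge of level greater than $j$. In particular, the recursion terminates, and only the main routine calls level $L$.

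\begin{lemma}\label{lem:job}
The product of all moves, including those of called jobs, from the start of a job to the end of its level-$j$ merge leaves every token in place. It replaces each value by the mass-weighted mean over its color and level-$j$ block.
\end{lemma}
\begin{IEEEproof}
Use induction on the level of the job. A called job restores positions and averages only within the sets described in (R). It therefore changes no value, and the merges act as they would without interruptions.
\end{IEEEproof}

The next lemma controls the noise that enters at the centers.

\begin{lemma}\label{lem:load}
Let $\{\alpha_p,F_p\}$ describe all own poolings of a level-$j$ job. Let $a_p$ be the image of $\alpha_p$ under all later moves up to the end of the job. Then
\begin{equation}
\sum_pF_p\lesssim(j+1)^2N,\qquad\Big\|\sum_pa_pa_p^\T\Big\|\lesssim D_j
\end{equation}
\end{lemma}
\begin{IEEEproof}
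A token belongs to at most two blends per merge, so the first bound follows from \eqref{eq:F} and \eqref{eq:blendsize}.

Next, consider one blend. Let $\xi$ start at zero, undergo every move, and receive the increment $F_p\alpha_p$ after each pooling $p$ of that blend. Put $\Gamma\defeq R\max_pF_p^2/m(\mathcal C)$. We claim that $\xi_x\le\Gamma(1-\beta_x)$ on the classes until the last pooling, while $\xi$ vanishes elsewhere. Completed calls preserve this property by (R) and Lemma \ref{lem:job}. At a pooling other than the last, \eqref{eq:charge} gives $h(\beta)\ge m(\mathcal C)/(RF_p)$, and hence
\[
h(\xi)+F_p\le\Gamma-\Gamma h(\beta)+F_p\le\Gamma
\]
The new entry is therefore at most $(1-\alpha_{p,x})\Gamma(1-\beta_x)+\alpha_{p,x}\Gamma=\Gamma[1-(1-\alpha_{p,x})\beta_x]$, which proves the claim. After the last pooling, $\max_x\xi_x\le\Gamma+\max_pF_p\lesssim n/R+b^2R/n$.

At the end of the first pass, the vectors of different groups have disjoint supports. Different colors and blocks do not mix during a merge, and no move increases a maximum. By linearity and \eqref{eq:blendsize}, every entry of $\sum_pF_pa_p$ is thus $O(D_0+\dots+D_j)=O(D_j)$. Finally, $\one^\T a_p\le\kappa F_p$ by (M1). The nonnegative symmetric matrix $\sum_pa_pa_p^\T$ therefore has row sums $O(D_j)$.
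\end{IEEEproof}

\section{EMSE of the Multiscale Policy}\label{app:upper}
We prove Theorem \ref{thm:upper}. Give each move the depth of the routine that owns it.

\emph{Waiting times.} By \eqref{eq:shares}, the jobs called directly during the first $p$ own moves of a routine have at most $\epsilon p/2$ own moves in total. Moves of depth $d$ thus occupy at most a fraction $(\epsilon/2)^d$ of the period, and nested calls at most double the length of any initial stretch. Likewise, a stretch between consecutive multiples of $c_dT_j$, without the calls at its ends, has length at most $2c_dT_j$.

Let iteration $s$ immediately follow a move or a job of depth $d$. Within $2c_dT_j$ moves, the current routine either calls a job of level at least $j$ or returns to its caller, to which the same alternative applies. The main routine repeats forever and always makes such a call. Hence such a job, with at most $c_d$ colors, starts within $2(c_0+\dots+c_d)T_j=2(d+1)^2T_j$ moves. It completes its level-$j$ merge within $2c_dP_j$ further moves.

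Put $W_j\defeq4C_0(d+1)^2T_j$. By Lemma \ref{lem:job}, $\Phi_{s,t}$ has rank at most $c_dn_j$ for $t\ge W_j$, and rank one for $t\ge W_L$. Its spectral norm is $O(1)$ by (M1) and (M2). Since $\|\Phi\|_F^2\le\mathrm{rank}(\Phi)\|\Phi\|^2$, relation \eqref{eq:shares} gives
\begin{equation}\label{eq:G}
\sum_{t\le W_L}\|\Phi_{s,t}\|_F^2\lesssim(d+1)^3\frac\tau\epsilon,\qquad
G(s)\defeq\sum_{t\ge1}\omega(t)\|\Phi_{s,t}\|_F^2\lesssim(d+1)^3\Lambda
\end{equation}
where $\Lambda\defeq1+\eta\tau/\epsilon$.

\emph{Iterations of depth zero.} At such an iteration $i$, all tokens are at their original nodes. Once the next level-$L$ job is complete, $\Phi_{i,t}=\one y^{o\T}$. The first bound in \eqref{eq:G} covers the earlier lags, so
\begin{equation}\label{eq:idle}
J_i(\eta)\le1+C\eta\tau/\epsilon
\end{equation}

\emph{Iterations of depth $d\ge1$.} Let $s$ be the first iteration after the move that contains $i$. By (M3) and the monotonicity of $\omega$,
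\begin{equation}\label{eq:busy}
J_i(\eta)\lesssim\eta N+G(s)+\sum_\alpha\sum_{t\ge1}\omega(t)\|\Phi_{s,t}\alpha\|^2
\end{equation}
where $\alpha$ runs over the poolings of that move. We sum the last term over the $cP_j$ own moves of one job. Let $s'$ be the first iteration after the job.

The entries of $\Phi_{s,t}\alpha_p$ lie in $[0,1]$ and add up to $O(F_p)$. By Lemma \ref{lem:load}, lags that end inside the job contribute $O(\eta cP_j\sum_pF_p)=O(cP_j\eta\tau)$. Later lags contribute at most
\[
\sum_t\omega(t)\sum_p\|\Phi_{s',t}a_p\|^2\lesssim D_jG(s')\lesssim cP_j(d+1)^3\Lambda
\]
The average of \eqref{eq:busy} over the iterations of depth $d$ is therefore $O((d+1)^3\Lambda)$. All positive depths together add
\begin{equation}\label{eq:busytotal}
O\Big(\Lambda\sum_{d\ge1}(d+1)^3(\epsilon/2)^d\Big)=O(\epsilon+\eta\tau)
\end{equation}
to the period average of $J_i$. Combining \eqref{eq:idle}, \eqref{eq:busytotal}, and \eqref{eq:sandwich} proves the theorem.

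\section{Derivation of the Lower Bounds}\label{app:lower}
\subsection{A Stationary Chain}
Put $\eta=\eta_1\le1/2$. Suppose that $\EMSE\le K_0\zeta^o$. By \eqref{eq:sandwich}, the limiting upper average of $J_i(\eta)$ is at most $MK_0$. Repeating the first $n$ matrices periodically changes $\Phi_{i,t}$ for at most $t$ indices $i\le n$. For large $n$, we thus obtain a periodic policy with
\begin{equation}\label{eq:hyp}
\sum_{t\ge1}\omega(t)g(t)\le K\defeq\kappa MK_0+1,\qquad\text{and hence}\qquad\sum_{t\le T}g(t)\le\frac{2K}\eta
\end{equation}
Here $g(t)\ge1$ is the period average of $\|\Phi_{i,t}\|_F^2$, and $T\defeq\lfloor1/(2\eta)\rfloor$. It suffices to bound $\eta$ in terms of $K$.

Choose a uniform phase $\theta$ in the period. Let $(X_s)_{s\in\mathbb Z}$ move from time $s$ to $s+1$ with transition matrix $A_{\theta-s}^\T$, except that, independently with probability $\eta$, it \emph{restarts} at a uniform node. The \emph{environment} $\mathcal E$ consists of $\theta$ and the restart times. The chain and its environment are jointly stationary.

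Let $\nu_s$ be the law of $X_s$ given $\mathcal E$. It is the mean of the rows of the product of the matrices used since the last restart. The length of this product equals $t\ge0$ with probability $\eta(1-\eta)^t$. Convexity and \eqref{eq:hyp} give
\begin{equation}\label{eq:nu}
\E\|\nu_s\|^2\le[\eta+(1-\eta)K]/N\le K/N
\end{equation}

\subsection{Arbitrary Policies on the Line}
Number the nodes along the line. Rows have at most three nonzero entries, so $g(1)\ge N/3$ and $\eta\le3K/N$. We may assume $N\ge36K^2$. For probability vectors, put $\mathrm{BC}(p,p')\defeq\sum_x\sqrt{p(x)p'(x)}$. Given $\mathcal E$, let $p_y^\pm$ be the law of $X_{\pm t}$ given $X_0=y$, and define
\[
k_t(y,y')\defeq\mathrm{BC}(p_y^-,p_{y'}^-)\,\mathrm{BC}(p_y^+,p_{y'}^+),\qquad
b(t)\defeq\E\sum_{y,y'}\nu_0(y)\nu_0(y')k_t(y,y')^4
\]
States of zero probability are omitted throughout.

\emph{Step 1: A common budget for all scales.} We telescope defects in the triangle inequality, as in coarse differentiation \cite{Eskin12}. Let $X'$ be an independent copy of $X$ given $\mathcal E$. Put $S_s\defeq\mathrm{sign}(X_s-X_s')$ and $\phi(t)\defeq\E|S_t-S_0|$. The sign can change in one step only at a restart or when $|X_0-X_0'|\le2$. Thus $\phi(1)\le2(\eta+5K/N)\le16K/N$.

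If $Z\sim p$ and $Z'\sim p'$ are independent, then
\[
\mathrm{BC}(p,p')^2\le2\sum_{x\le x'}\sqrt{p(x)p'(x')}\sqrt{p(x')p'(x)}\le2\sqrt{\P(Z\le Z')}
\]
The past and future are independent given the present. Consequently, given $\mathcal E$ and $X_0=y\ne y'=X_0'$, both $S_{-t}$ and $S_t$ differ from $S_0$ with probability at least $k_t(y,y')^4/16$. On this event, the nonnegative quantity $|S_{-t}-S_0|+|S_0-S_t|-|S_{-t}-S_t|$ is at least two. The terms $y=y'$ contribute at most $K/N$ to $b(t)$, so
\[
2\phi(t)-\phi(2t)\ge\big(b(t)-K/N\big)/8
\]
Dividing by $2t$ and summing over $t=2^j$ yields
\begin{equation}\label{eq:budget}
\sum_{j\ge0}2^{-j}b(2^j)\le16\phi(1)+2K/N\le258K/N
\end{equation}

\emph{Step 2: Small entropy increments force overlap.} The use of entropy increments to compare transition laws follows the spirit of \cite{Benjamini15}. All probabilities and mutual informations in this step are conditional on $\mathcal E$. The function $I(t)\defeq I(X_0;X_t)\le\log N$ is nonincreasing. Put $\delta(t)\defeq I(t)-I(2t)$.

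Write $(U,Y,V)=(X_{-t},X_0,X_t)$, and draw a fresh sample $U'$ from $p_Y^-$. Then $U$, $U'$, and $V$ are independent given $Y$. Hence $I(Y;V|U)=\delta(t)$ and
\[
I(t)\ge I(U,U';V)\ge I(U;V)+I(U';V)-I(U;U')=2I(2t)-I(U;U')
\]
It follows that $I(Y;U'|U)=I(t)-I(U;U')\le2\delta(t)$. With $W=(U',V)$, conditional independence gives $I(Y;W|U)\le3\delta(t)$.

Let $Q(y,y')\defeq\sum_u\P(u)\P(y|u)\P(y'|u)$. This is the law of the endpoints of two independent continuations from $U$. Bayes' rule gives
\[
\sum_{y,y'}Q(y,y')k_t(y,y')=\sum_{u,w}\P(u,w)\,\mathrm{BC}\big(\P_{Y|u,w},\P_{Y|u}\big)^2
\]
By Jensen's inequality, $\mathrm{BC}(p,p')^2\ge e^{-\mathrm{KL}(p\|p')}$. A second application shows that $\E\sum Qk_t\ge e^{-3\delta(t)}$. Call $t$ \emph{good} if $\delta(t)\le3$. For good $t$, we have $\E\sum Qk_t\ge a\defeq e^{-9}$.

\emph{Step 3: Overlap uses up the budget.} Let $t$ be good, and let $t'$ attain $g_*(t)\defeq\min_{1\le t'\le t}g(t')$. Restrict the two continuations to the event that $\nu_{-t}(U)\le4K/(aN)$ and that, at time $t'-t$, both occupy states with $\nu_{t'-t}\ge a/(8N)$. By \eqref{eq:nu}, this removes probability at most $a/4+2a/8$. The restricted law $Q'$ thus satisfies $\E\sum Q'k_t\ge a/2$.

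The matrix $\Xi\defeq[Q'(y,y')/\sqrt{\nu_0(y)\nu_0(y')}]$ equals $(H_1H_2)^\T H_1H_2$, where
\[
H_1(u,x)=\sqrt{\frac{\nu_{-t}(u)}{\nu_{t'-t}(x)}}\,\P(x|u),\qquad
H_2(x,y)=\sqrt{\frac{\nu_{t'-t}(x)}{\nu_0(y)}}\,\P(y|x)
\]
and the rows and columns of $H_1$ at excluded states are set to zero. Before truncation, both matrices represent conditional expectations in orthonormal coordinates, so both have spectral norm at most one. If a restart occurs during the first $t'$ steps, then $\P(\cdot|u)=\nu_{t'-t}$ for all $u$. Therefore
\[
\E\|\Xi\|_F^2\le\E\|H_1\|_F^2\le\frac{32K}{a^2}\big(g(t')+K\big)\le C_Kg_*(t)
\]
Two applications of the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:overlap}
(a/2)^4\le\Big(\E\sum Q'k_t^2\Big)^2\le b(t)\,\E\|\Xi\|_F^2,\qquad\text{so}\qquad b(t)\ge c_K/g_*(t)
\end{equation}

\emph{Step 4: Summing over scales.} There are at least $\log_2(N/(6K))\ge\frac23\log N$ powers of two up to $T$. Since $\sum_j\delta(2^j)\le\log N$, at least $\frac13\log N$ of them are good. Moreover, \eqref{eq:hyp} gives $\sum_{2^j\le T}2^jg_*(2^j)\le4K/\eta$. Summing over the good $2^j\le T$, and using \eqref{eq:budget} and \eqref{eq:overlap}, we obtain
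\[
\frac{\log^2N}9\le\Big(\sum_j2^jg_*(2^j)\Big)\Big(\sum_j\frac1{2^jg_*(2^j)}\Big)\le\frac{4K}\eta\cdot\frac{C_K}N
\]
Thus $\eta N\log^2N\le C_K$. This proves Theorem \ref{thm:lower} for the line, and for every $\Delta$ with $\sqrt\Delta\le\log^2N$.

\subsection{Arbitrary Policies on Trees With Hubs}
Suppose that $\sqrt\Delta>\log^2N$. Take a path of $h=\lceil(N-2)/(\Delta-1)\rceil\le3N/\Delta$ hubs, and attach the other nodes as leaves, keeping all degrees at most $\Delta$. We may assume that $\Delta$ is large in terms of $K$, since otherwise $\tau\le C_K$. The leaves give $g(1)\ge N/4$, so $\eta\le4K/\Delta$.

By \eqref{eq:nu}, $X_s$ is a hub with probability at most $\sqrt{hK/N}\le\sqrt{3K/\Delta}$. Put $p\defeq\sqrt{3K/\Delta}+4K/\Delta$, and let $t+1\le1/(2p)$, so that $t\le T$. With probability at least $1/2$, the chain neither restarts nor visits a hub during $[0,t]$. It then stays at one leaf. Hence
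\[
\frac12\le\E\sum_x\nu_0(x)[\Phi_{\theta-t+1,t}]_{xx}\le\sqrt{Kg(t)/N}
\]
Thus $g(t)\ge N/(4K)$ for at least $c_K\sqrt\Delta$ values of $t\le T$. Relation \eqref{eq:hyp} gives $\eta N\sqrt\Delta\le C_K$, which completes the proof of Theorem \ref{thm:lower}.

\subsection{Fixed Policies on the Line}
Without conditioning on $\mathcal E$, the chain is now stationary and Markov, with marginal $\bar\nu=\E\nu_0$ and $\|\bar\nu\|^2\le K/N$. We use the forward--backward martingale decomposition of Lyons and Zheng \cite{Lyons88}. Let $\xi_s=X_{s+1}-X_s$ on steps without a restart, and $\xi_s=0$ otherwise. Put $f(x)\defeq\E[\xi_0|X_0=x]$ and $\tilde f(x)\defeq\E[\xi_0|X_1=x]$.

By stationarity, the net flow across an edge due to ordinary steps cancels that due to restarts, so its magnitude is at most $\eta$. The quantity $\bar\nu(x)(f+\tilde f)(x)$ is the sum of these rightward flows over the edges at $x$. Hence $\E|(f+\tilde f)(X_0)|\le2\eta N$.

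The sums of $\xi_s-f(X_s)$ and of $\xi_s-\tilde f(X_{s+1})$ over $0\le s<t$ are forward and backward martingale sums, each with variance at most $t$. Adding them gives $\E|\sum_{s<t}\xi_s|\le\sqrt t+\eta Nt+1$. For $t\le T$, the absence of restarts has probability at least $1/2$ and is independent of $X_0$. Therefore
\[
\sum_{x,z}\bar\nu(x)[\Phi_{1,t}]_{xz}|z-x|\le\ell\defeq4(\sqrt t+\eta Nt)
\]
At least half of this joint law lies on $|z-x|\le2\ell$. The Cauchy--Schwarz inequality gives $1/4\le(4\ell+1)Kg(t)/N$, so $g(t)\ge N/[68K(\sqrt t+\eta Nt)]$. Substituting into \eqref{eq:hyp}, with $t_0\defeq\lceil(\eta N)^{-2}\rceil$,
\[
136K^2\ge\sum_{t\le T}\frac1{t+\sqrt t/(\eta N)}\ge\frac12\log\frac{T+1}{t_0}
\]
Since $\eta N\le3K$, we have $t_0\le(1+9K^2)/(\eta N)^2$. Also $T+1\ge1/(2\eta)$. Thus $\eta N^2\le C_K$, which completes the proof of Theorem \ref{thm:fixed}.

\section{MSD for Non-Uniform Covariances}\label{app:hetero}
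Put $\bar R\defeq\sum_ky_kR_{u,k}$, $\rho\defeq1-\mu\lambda_M$, and $\eta\defeq1-\rho^2$. The period has length $P\lesssim T_L\lesssim\tau/\epsilon$, so $\mu P\lesssim\epsilon$ and $\rho^{-P}\lesssim1$.

In \eqref{eq:unroll}, the coefficient for entry time $i$ and lag $t$ becomes a matrix $\Theta_{kl}$. It is a sum over paths, each weighted by its combination coefficients, of products of $t-1$ factors of the form $I-\mu R_{u,x}$. Hence $\|\Theta_{kl}\|\le\rho^{t-1}[\Phi_{i,t}]_{kl}$. The argument of Appendix \ref{app:emse} bounds $\MSD$ by $1+C\mu$ times the period average of
\begin{equation}\label{eq:msd}
\frac{\mu^2}N\sum_{t\ge1}\sum_{k,l}\sigma_{v,l}^2\Tr(\Theta_{kl}R_{u,l}\Theta_{kl}^*)
\end{equation}
The right side of \eqref{eq:hetero} has order $\mu\sigma^2/N$. By \eqref{eq:G} and \eqref{eq:busytotal}, the terms in which $i$ has positive depth, or in which the window ends before the current period does, contribute $O(\epsilon\mu\sigma^2/N)$. For all other terms, we claim that
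\begin{equation}\label{eq:theta}
\|\Theta_{kl}-y_l(I-\mu\bar R)^{t-1}\|\lesssim y_l\,\epsilon(1+\mu t)\rho^t
\end{equation}

Measure block matrices by their largest row sum of block norms. Let $\mathcal H$ be the ordered product of $(A_i^\T\otimes I)\,\mathrm{diag}\{I-\mu R_{u,k}\}$ over one period. Put $\mathcal U\defeq\one\otimes I$, $\mathcal V\defeq y^\T\otimes I$, $\Pi\defeq\mathcal U\mathcal V$, and $G_n\defeq\mathcal V\mathcal H^n\mathcal U$. The norm of $\mathcal H$ is at most $\rho^P$. Since one period averages exactly, $\mathcal H-\Pi=O(\mu P)$.

In the expansion of $G_1$ in $\mu$, each iteration of depth zero contributes the linear term $-\mu\bar R$. The other iterations form a fraction at most $\epsilon$. Hence $G_1=(I-\mu\bar R)^P+O(\epsilon\mu P)$. For $n\ge1$,
\[
G_{n+1}-G_1G_n=\mathcal V(\mathcal H-\Pi)(I-\Pi)(\mathcal H-\Pi)\mathcal H^{n-1}\mathcal U=O(\epsilon\mu P\rho^{nP})
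\]
Induction gives $G_n=(I-\mu\bar R)^{nP}+O(\epsilon\mu nP\rho^{nP})$.

Split the window into the rest of its first period, $n$ full periods, and a final part. The first part averages exactly when $\mu=0$, so its $l$th block column is $y_l(\mathcal U+O(\epsilon))$. The $k$th block row of the final part is $q^\T\otimes I+O(\epsilon)$ for a probability vector $q$. Since $(q^\T\otimes I-\mathcal V)\Pi=0$, we obtain $\Theta_{kl}=y_l(G_n+O(\epsilon\rho^{nP}))$. This proves \eqref{eq:theta}.

Insert \eqref{eq:theta} into \eqref{eq:msd}. The error is $O(\epsilon\mu\sigma^2/N)$. The main term is at most $\mu\Tr[(2\bar R-\mu\bar R^2)^{-1}\sum_ly_l^2\sigma_{v,l}^2R_{u,l}]$. Since $\mu\le\epsilon$, Theorem \ref{thm:hetero} follows.

\end{document}
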